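\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[title]{appendix}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\numberwithin{equation}{section}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sP}{\mathsf{P}}

\title{\textsc{Is Anything There? \\ Optimal Scanning for a Target That May Be Absent}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A target is either absent or hidden in one of $N$ boxes, and only one box can be watched at a time. The watched box emits a Brownian motion, which has a drift if and only if the box holds the target. We solve the problem of testing for the presence of the target, with a linear cost of time and a freely chosen stopping time, for every $N$ and every prior. It is optimal to \emph{follow the leader}, that is, always to watch the box with the largest posterior probability. The lower stopping boundary is the root of an explicit equation, and the upper one solves a scalar ordinary differential equation. The same procedures solve the problem with prescribed error probabilities. We also prove that following the leader is optimal, again for every prior, when the target has to be located before a stochastic deadline with an arbitrary continuous distribution. Both proofs start by recasting the problem as an American option on the likelihood ratios.
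\end{abstract}

\section{Introduction}

Consider $N$ boxes and a target, which either lies in box $i$ (we write $\theta=i$) or is not there at all ($\theta=0$). An observer can watch one box at a time. If she watches box $J(t)$ at time $t$, she receives the signal
\[
\one_{\{J(t)=\theta\}}\,dt+dW(t),
\]
where $W(\cdot)$ is a standard Brownian motion. She may switch boxes as often as she likes, and at a time $\tau$ of her choosing she must say whether a target is present. Time is costly, and so are false alarms and misses. Where should she look, and when should she stop?

For $N=1$ the answer is Wald's sequential probability ratio test; see Wald and Wolfowitz \cite{WW} and, in continuous time, Dvoretzky, Kiefer and Wolfowitz \cite{DKW}. For $N\ge2$ the question is a basic instance of Chernoff's sequential design of experiments \cite{Chernoff}, and is known as the \emph{scanning problem}. Its study goes back to Shiryaev \cite{Shiryaev64} and to Liptser and Shiryaev \cite{LS}. The natural candidate is to follow the leader. The difficulty is that the design and the stopping rule must be optimized together, for an $N$-dimensional degenerate controlled diffusion.

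Much of the later work concerns simpler versions, in which the target is known to be present and the stopping rule is prescribed. Posner and Rumsey \cite{PR}, Zigangirov \cite{Zig}, and Klimko and Yackel \cite{KY} studied the search that ends when some posterior probability reaches a given level. Ernst, Rogers and Zhou \cite{ERZ} showed that, contrary to earlier claims, following the leader is \emph{not} optimal in that problem for some priors. In the other simple version the search ends at a fixed time. Casta\~n\'on \cite{Castanon} solved it in discrete time for symmetric noise. The recent preprint \cite{Fixed} treats the Brownian case, and shows that both following the leader and following the runner-up are optimal.

When the stopping time is free, the general results are asymptotic as the error probabilities vanish; see Cohen and Zhao \cite{CZ} and, for a target that may be missing, Nitinawarat and Veeravalli \cite{NV}. To our knowledge, the testing problem above has not been solved exactly for general $N$ and a general prior. (We have not been able to consult the full texts of \cite{Shiryaev64,LS}, and claim no novelty for special cases that they may contain.)

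Our starting point is the paper of Campbell, Gaitsgori, Groenewald and Karatzas \cite{CGGK}, which builds on Ekstr\"om and Wang \cite{EW} and treats a single box under a stochastic deadline. Those authors absorb the deadline into one discount function for each hypothesis. They then pass to the law under which the box is empty, and the problem becomes an American option on a geometric Brownian motion. With $N$ boxes, this device produces an option on $N$ such assets whose holder decides which asset moves. The sampling controls then have \emph{commuting} generators, and this makes it possible to compare them.

We obtain two results. Theorem \ref{thm_main} solves the testing problem for every $N$ and every prior, and Corollary \ref{cor_errors} solves it under arbitrary prescribed error probabilities. Theorem \ref{thm_deadline} shows that following the leader is also optimal, for every prior, when the observer must name the box or declare the target absent before a stochastic deadline. It extends the fixed-horizon optimality of following the leader to discretionary stopping, general deadlines, penalties for errors, and a possibly absent target. In view of \cite{ERZ}, it is notable that neither theorem restricts the prior.

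Section \ref{sec_model} sets up the two problems, and Section \ref{sec_equiv} reformulates them. Section \ref{sec_testing} solves the testing problem. Section \ref{sec_deadline} treats deadlines, and Section \ref{sec_conclusion} lists some remaining questions. The more routine proofs are in the appendices.

\section{Model}\label{sec_model}

We use a weak formulation. A \emph{strategy} consists of a space with a right-continuous filtration $\{\mathcal F(t)\}$, probability measures $\pr_0,\dots,\pr_N$, and continuous adapted processes $X_i(\cdot),K_i(\cdot)$, $1\le i\le N$, which start at zero and satisfy:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item each $K_i$ is nondecreasing, and $\sum_iK_i(t)=t$;
\item under $\pr_0$, the $X_i$ are martingales with $\langle X_i,X_j\rangle=\one_{\{i=j\}}K_i$;
\item on $\mathcal F(t)$, the density of $\pr_i$ with respect to $\pr_0$ is $\Lambda_i(t)\coloneqq\exp\big(X_i(t)-K_i(t)/2\big)$.
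\end{enumerate}
Here $K_i(t)$ is the time spent on box $i$, $X_i(t)$ is the signal collected from it, and $\pr_i$ is the law given $\theta=i$. The definition covers predictable controls $J(\cdot)$, randomization and time-sharing. Any other nonzero drift reduces to drift one by rescaling. A \emph{procedure} is a strategy together with a stopping time $\tau$, finite almost surely under each $\pr_i$, and an $\mathcal F(\tau)$-measurable decision $d$.

Let $y_i>0$ be the prior probability of box $i$. We write $|y|\coloneqq y_1+\dots+y_N$ and
\[
Y_i(t)\coloneqq y_i\Lambda_i(t),\qquad S(t)\coloneqq|Y(t)|,\qquad x(t)\coloneqq\max_{1\le i\le N}Y_i(t),\qquad m(t)\coloneqq\min_{s\le t}x(s).
\]
The posterior probabilities of the boxes are proportional to the $Y_i$. A strategy \emph{follows the leader} if $\int_0^\infty\one_{\{Y_i<x\}}\,dK_i=0$ almost surely, for every $i$.

\subsection{The Testing Problem}

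The decision is $d=1$ (present) or $d=0$ (absent). For constants $\lambda_0\ge0$ and $\lambda_1,A,B>0$, we minimize
\begin{equation}\label{risk}
R\coloneqq\lambda_0\,\ex_0[\tau]+\lambda_1\sum_{i=1}^Ny_i\,\ex_i[\tau]+A\,\pr_0(d=1)+B\sum_{i=1}^Ny_i\,\pr_i(d=0)
\end{equation}
over all procedures. This is the Bayes risk, with the prior probability of absence absorbed into $\lambda_0$ and $A$. We therefore allow any $y\in(0,\infty)^N$.

\subsection{The Problem with a Deadline}

Let $y_0\coloneqq1-|y|\ge0$ be the prior probability of absence, and fix $T\in(0,\infty]$. At a time $\tau\le T$ the observer names a box, declares the target absent, or abstains. She receives $c_1(\tau)$ for naming the right box, $c_2(\tau)$ for rightly declaring absence, $-c_0(\tau)$ for any wrong statement, and $0$ for abstaining. We assume:
\begin{enumerate}[leftmargin=35pt,label=\textbf{(A\arabic*)},itemsep=0pt]
\item $c_0,c_1,c_2$ are continuous, with values in $[0,\bar c\,]$ for some $\bar c<\infty$;\label{A1}
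\item $c_0$ is nonincreasing.\label{A2}
\end{enumerate}
We denote the supremum of the expected reward over all procedures by $\mathcal V_T$.

Suppose that prizes and penalties are paid only before an unobserved deadline, which is independent of the noise and whose continuous law may depend on whether the statement is right. Then each $c_i$ is a constant times a survival function, and both assumptions hold. The model of \cite{CGGK} has $N=1$ and $c_2\equiv0$. The fixed-horizon problem has $y_0=0$, $c_1\equiv1$ and $c_0\equiv c_2\equiv0$.

\section{Equivalent Formulations}\label{sec_equiv}

\subsection{A Formulation via American Options}

By (iii), we have $y_i\pr_i(E)=\ex_0[Y_i(\tau)\one_E]$ for $E\in\mathcal F(\tau)$, and $y_i\ex_i[\tau]=\ex_0\int_0^\tau Y_i\,dt$. With the best decision for a given $\tau$, the risk \eqref{risk} becomes
\begin{equation}\label{risk0}
R=\ex_0\left[\int_0^\tau\big(\lambda_0+\lambda_1S(t)\big)\,dt+\min\big(A,BS(\tau)\big)\right].
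\end{equation}
Since $\min(A,BS)=A-(A-BS)^+$, this is a perpetual American put on a basket, with a running fee. Under $\pr_0$ the assets satisfy $dY_i=Y_i\,dX_i$, and watching box $j$ corresponds to the generator $\frac12y_j^2\partial_j^2$.

In the same way, $\mathcal V_T$ is the supremum of $\ex_0[G(\tau,Y(\tau))]$, where $G\coloneqq\max(0,G_0,\dots,G_N)$ and
\[
G_0(t,y)\coloneqq c_2(t)y_0-c_0(t)|y|,\qquad G_i(t,y)\coloneqq c_1(t)y_i-c_0(t)\big(y_0+|y|-y_i\big).
\]
Here $y_0$ is regarded as an additional coordinate, which never moves.

\subsection{The State of an Observer Who Follows the Leader}

By L\'evy's theorem, $W\coloneqq\sum_iX_i$ is a $\pr_0$-Brownian motion under every strategy. Put
\[
\xi(t)\coloneqq W(t)-t/2,\qquad L(t)\coloneqq-\min_{s\le t}\xi(s).
\]
The following description is essentially known; compare \cite{ERZ}. A proof is given in Appendix \ref{app_ftl}.

\begin{Lem}\label{lem_ftl}
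For every $y$ there is a strategy that follows the leader. Under any such strategy, almost surely and for all $t$, the vector $Y(t)$ is obtained from $(y_i\wedge m(t))_{i\le N}$ by raising one coordinate equal to $m(t)$ to the value $x(t)$. Moreover,
\begin{equation}\label{skorokhod}
\sum_{i=1}^N\log^+\frac{y_i}{m(t)}=L(t),\qquad x(t)=m(t)\,e^{\xi(t)+L(t)}.
\end{equation}
In particular, the decreasing rearrangement $\Psi(t)$ of $Y(t)$ is an explicit functional of $W(\cdot)$.
\end{Lem}

\section{Analysis of the Testing Problem}\label{sec_testing}

\subsection{The Main Results}

Think of $x$ as the weight of the leader, $Z\ge0$ as the total weight of the other boxes, and $u\ge x$ as an upper threshold. Put $k\coloneqq\lambda_0+\lambda_1Z$, $\ell(s)\coloneqq k+\lambda_1s$ and $r\coloneqq u/x$, and define
\begin{gather*}
g(x,Z,u)\coloneqq2\int_x^u\frac{(s-x)\,\ell(s)}{s^2}\,ds,\qquad p(x,Z,u)\coloneqq2\int_x^u\frac{\ell(s)}{s^2}\,ds,\\
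h(x,Z,u)\coloneqq\frac{r}{\ell(u)}\left[k+\lambda_1x\left(\frac{2r\log r}{r-1}-1\right)\right].
\end{gather*}
The function $h$ is analytic across $r=1$. The function $f=A-g(\cdot,Z,u)$ solves $\frac12x^2f''=-\ell(x)$ with $f(u)=A$ and $f'(u)=0$, and its slope is $p$. Since $p$ increases from $0$ to $\infty$ in $u$, there is a unique $\hat u(x,Z)>x$ with $p(x,Z,\hat u)=B$. Let
\[
F(x,Z)\coloneqq B(x+Z)+g\big(x,Z,\hat u(x,Z)\big).
\]

Label the boxes so that $y_1$ is a largest weight. For $m>0$, set
\[
Z(m)\coloneqq\sum_{i\ge2}y_i\wedge m,\qquad n(m)\coloneqq1+Z'(m)=1+\#\{i\ge2:y_i>m\}.
\]
The lower boundary $m_*$ and the upper boundary $u(\cdot)$ are defined by
\begin{gather}
F\big(m_*,Z(m_*)\big)=A,\label{lower}\\
u'(m)=-Z'(m)\,h\big(m,Z(m),u(m)\big),\qquad u(m_*)=\hat u\big(m_*,Z(m_*)\big).\label{upper}
\end{gather}
Lemma \ref{lem_construct} below shows that \eqref{lower} has a unique root, and that $u(\cdot)$ exists up to a level $m^*>m_*$ at which $u(m^*)=m^*$. Finally, let
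\begin{equation}\label{defD}
D(m)\coloneqq\begin{cases}B\,(m+Z(m)),&m\le m_*,\\ A-g\big(m,Z(m),u(m)\big),&m_*\le m\le m^*,\\ A,&m\ge m^*,\end{cases}
\qquad U(y)\coloneqq D(y_1).
\end{equation}

\begin{Th}\label{thm_main}
For every $N\ge1$ and $y\in(0,\infty)^N$, the minimal risk \eqref{risk} equals $U(y)$. It is attained by the following procedure. If $y_1\le m_*$, stop at once with $d=0$. If $y_1\ge m^*$, stop at once with $d=1$. Otherwise follow the leader until
\[
\tau\coloneqq\inf\big\{t\ge0:\ x(t)=m_*\ \text{ or }\ x(t)=u(m(t))\big\},
\]
and take $d=0$ in the first case and $d=1$ in the second.
\end{Th}

\begin{Cor}\label{cor_errors}
Let $|y|=1$, $\lambda_0\ge0$, $\lambda_1>0$, and let $\alpha,\beta>0$ satisfy $\alpha+\beta<1$. Then $A,B$ can be chosen so that the procedure of Theorem \ref{thm_main} has
\[
\pr_0(d=1)=\alpha,\qquad\sum_iy_i\,\pr_i(d=0)=\beta.
\]
It minimizes $\lambda_0\ex_0[\tau]+\lambda_1\sum_iy_i\ex_i[\tau]$ among all procedures whose error probabilities are at most $\alpha$ and $\beta$. Its lower boundary is determined by $\sum_iy_i\wedge m_*=\beta/(1-\alpha)$.
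\end{Cor}

The theorem is proved in Subsection \ref{subsec_verif}, and the corollary in Appendix \ref{app_errors}.

\subsection{Properties of the Value Function}

Let $\varphi(r)\coloneqq2(\log r-1+1/r)$ and $\psi(r)\coloneqq2(r-1-\log r)$. Both are positive for $r>1$, and $(r-1)\psi'-\psi=\varphi$. Integration gives $p=2k(1/x-1/u)+2\lambda_1\log r$ and $g=k\varphi(r)+\lambda_1x\psi(r)$. Consequently,
\begin{equation}\label{partials}
\begin{gathered}
g_x=-p,\qquad p_x=-\frac{2\ell(x)}{x^2},\qquad p_u=\frac{2\ell(u)}{u^2},\qquad g_u=(u-x)\,p_u,\\
g_Z=\lambda_1\varphi(r),\qquad(u-x)\,p_Z-g_Z=\lambda_1\psi(r),\qquad g_u\,h=p+g_Z.
\end{gathered}
\end{equation}
For $u>x$ we also define
\[
\gamma\coloneqq\frac{\lambda_1\psi(r)-p}{u-x},\qquad\rho\coloneqq\frac{x^2\gamma}{2\ell(x)}.
\]

\begin{Lem}\label{lem_ineq}
For $u>x$ we have
\[
\text{\rm(a)}\ \ -1<\rho<\frac{\lambda_1x}{\ell(x)},\qquad\text{\rm(b)}\ \ p-\frac{2\ell(x)}x\ge x\gamma,\qquad\text{\rm(c)}\ \ 0<h<\frac ux.
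\]
\end{Lem}

\begin{proof}
Substitution gives
\[
\ell(x)\,\rho=-\frac kr+\lambda_1x\left(1-\frac{2\log r}{r-1}\right),\qquad p-\frac{2\ell(x)}x-x\gamma=2\lambda_1\left(\frac{r+1}{r-1}\log r-2\right).
\]
Thus (a) follows from $0<\log r<r-1$, and (b) from $\log r\ge2(r-1)/(r+1)$. Part (c) follows from $1-1/r<\log r<(r-1/r)/2$.
\end{proof}

From now on, unless stated otherwise, these functions are evaluated at $(m,Z(m),u(m))$. Since $m+Z(m)\ge n(m)\,m$, we have $\ell(m)\ge\lambda_1nm$. Part (a), which holds for any value $u>m$, therefore gives
\begin{equation}\label{rho}
-1<\rho<1/n.
\end{equation}

\begin{Lem}\label{lem_construct}
Equation \eqref{lower} has a unique root. The solution of \eqref{upper} is nonincreasing, and exists up to a level $m^*>m_*$ with $u(m^*)=m^*$. On $(m_*,m^*)$, apart from the jumps of $n$,
\begin{equation}\label{Dp}
D'=np,\qquad p'=-\frac{2\ell(m)}{m^2}+(n-1)\gamma<0,
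\end{equation}
so that $p$ decreases from $B$ to $0$. The quantities $m_*,m^*,u(\cdot),D(\cdot)$ depend continuously on $y_2,\dots,y_N$.
\end{Lem}

\begin{proof}
By \eqref{partials}, with $\gamma$ and $\rho$ evaluated at $u=\hat u$,
\begin{equation}\label{Fpartials}
F_Z=-(\hat u-m)\gamma,\qquad\frac d{dm}F\big(m,Z(m)\big)=(\hat u-m)\,\frac{2\ell(m)}{m^2}\,\big(1-(n-1)\rho\big).
\end{equation}
The last expression is positive by \eqref{rho}. We have $F\ge Bm$. Also, $\log(\hat u/m)\le B/(2\lambda_1)$ and $g\le(\hat u-m)B$, so $F(m,Z(m))\to0$ as $m\downarrow0$. This gives the unique root.

By Lemma \ref{lem_ineq}(c), $u(m)-m$ decreases at rate at least one while it is positive, which gives $m^*$. The identities \eqref{Dp} follow from \eqref{upper} and \eqref{partials}, and the sign follows from \eqref{rho}. Finally, $Z(\cdot)$ depends continuously on $y$ in the uniform norm, and $Z'(\cdot)$ does so in $L^1$. Gronwall's inequality and the strict monotonicity just shown give the continuous dependence.
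\end{proof}

We extend $p$ by the value $B$ to the left of $m_*$, and by $0$ to the right of $m^*$. Then $D'=np$ on all of $(0,\infty)$, apart from the jumps of $n$. The next result is the heart of the proof.

\begin{Prop}\label{prop_hjb}
The function $U$ is continuous and symmetric, and $0\le U(y)\le\min(A,B|y|)$. For each $j$, with the other coordinates fixed, $y_j\mapsto U(y)$ is of class $C^1$, is of class $C^2$ off a finite set, and satisfies
\begin{equation}\label{hjb}
\tfrac12\,y_j^2\,\partial_j^2U(y)+\lambda_0+\lambda_1|y|\ge0.
\end{equation}
\end{Prop}

\begin{proof}
The first sentence follows from Lemma \ref{lem_construct}, since $g\ge0$ and $0\le p\le B$. Where $y_j$ is the largest coordinate, we have $U=D(y_j)$ with $n=1$. There $\partial_jU=p$ is continuous, and $\partial_j^2U$ equals $0$ or $-2\ell(y_j)/y_j^2$, so \eqref{hjb} holds.

It remains to fix $y_1=M\ge y_3,\dots,y_N$ and to let $y_2=z$ vary in $(0,M]$. We display the dependence on $z$, so that $U=D(M;z)$ and $Z(m;z)=Z^\circ(m)+z\wedge m$. For the two ranges to fit together in a $C^1$ manner, we must also show that the derivative at $z=M$ equals $p(M;M)$.

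\underline{Step 1: Regular points.} Call $z\in(0,M)$ \emph{regular} if $z\notin\{y_3,\dots,y_N\}$, $z\ne m_*(z)$, and, in case $z<m_*(z)$, also $m_*(z)\notin\{M,y_3,\dots,y_N\}$. All but finitely many $z$ are regular. Indeed, $z=m_*(z)$ holds only for $z=m_*(M)$. And for a fixed level $l$, the equation $F(l,Z^\circ(l)+z)=A$ has finitely many solutions in $(0,l)$, because $F(l,\cdot)$ is real analytic and unbounded on $[0,\infty)$.

If $M<m_*(z)$, then $D(M;\cdot)$ is linear with slope $B$ near $z$. So let $z$ be regular with $m_*(z)<M<m^*(z)$, and put $m_0\coloneqq\max(z,m_*(z))<M$. The starting point $(m_0,u(m_0))$ is smooth in $z$. On $(m_0,M]$ we have $\partial_zZ=1$, and the jumps of $n$ do not move with $z$. Hence $u$ and $D$ are smooth in $z$ there, and
\[
a\coloneqq\partial_zD,\qquad b\coloneqq\partial_z^2D
\]
are continuous and piecewise smooth in $m$. Primes denote derivatives in $m$.

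\underline{Step 2: The first derivative.} Differentiating $A-D=g$ and $D'=np$ in $z$, and using \eqref{partials}, we obtain
\begin{equation}\label{a}
g_u\,u_z=-(a+g_Z),\qquad a'=\frac{n\,(\lambda_1\psi-a)}{u-m}.
\end{equation}
The initial condition is
\begin{equation}\label{a0}
a(m_0)=p(m_0).
\end{equation}
To see this, suppose first that $z>m_*(z)$, and let $n$ denote the value of $n(\cdot)$ just to the right of $z$. The solution to the left of $z$ does not depend on $z$, and has $n+1$ in place of $n$. Differentiating $z\mapsto D(z;z)$ in two ways gives $np+a=(n+1)p$. If $z<m_*(z)$, we differentiate $D(m_*;z)=B(m_*+Z^\circ(m_*)+z)$ and use $p(m_*)=B$, which gives $a=B$.

We claim that, on $[m_0,M]$,
\begin{equation}\label{abound}
0\le z\,a\le m\,p.
\end{equation}
The first inequality is clear from \eqref{a} and \eqref{a0}. For the second, let $v\coloneqq mp-za$, so that $v(m_0)\ge0$. By \eqref{Dp} and Lemma \ref{lem_ineq}(b), we have $(mp)'\ge nm\gamma$. Hence
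\[
v'\ge\frac{n}{u-m}\big[(m-z)\lambda_1\psi-v\big]\ge-\frac{n\,v}{u-m},
\]
and $v$ stays nonnegative. From \eqref{a}, \eqref{abound}, \eqref{partials} and Lemma \ref{lem_ineq}(c), we deduce
\begin{equation}\label{uz}
z\,|u_z|=\frac{z\,(a+g_Z)}{g_u}\le\frac{m\,(p+g_Z)}{g_u}=m\,h<u.
\end{equation}

\underline{Step 3: The second derivative.} We differentiate the equation for $a'$ once more in $z$. Since $(r-1)\psi'-\psi=\varphi$,
\[
b'=\frac n{u-m}\left[-b+\frac{(g_Z+a)\,u_z}{u-m}\right]=\frac n{u-m}\left[-b-\frac{2\ell(u)}{u^2}\,u_z^2\right].
\]
Let $w\coloneqq z^2b+2\ell(m)$, so that \eqref{hjb} reads $w(M)\ge0$. The total derivative of $\ell(m)=\lambda_0+\lambda_1(m+Z(m))$ is $\lambda_1n$, and $\ell(m)+\lambda_1(u-m)=\ell(u)$. Therefore
\[
w'=\frac n{u-m}\left[-w+2\ell(u)\left(1-\frac{z^2u_z^2}{u^2}\right)\right]\ge-\frac{n\,w}{u-m},
\]
by \eqref{uz}. It thus suffices to show $w(m_0)\ge0$. Note that $a'(m_0+)=n\gamma$ by \eqref{a} and \eqref{a0}.

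Suppose that $z>m_*(z)$. We differentiate $a(z;z)=p(z)$, using \eqref{Dp} with $n+1$ in place of $n$ for the right-hand side. This gives $n\gamma+b=-2\ell(z)/z^2+n\gamma$, so $w(m_0)=0$.

Suppose that $z<m_*(z)$. By \eqref{Fpartials}, we have $dm_*/dz=\rho/(1-(n-1)\rho)$. Differentiating $a(m_*(z);z)=B$ gives $b=-n\gamma\,dm_*/dz$. Hence, at $m=m_0=m_*$,
\[
\frac{w}{2\ell(m)}=1-\frac{z^2}{m^2}\cdot\frac{n\rho^2}{1-(n-1)\rho}\ \ge\ \frac{(1+\rho)(1-n\rho)}{1-(n-1)\rho}>0,
\]
by \eqref{rho}.

\underline{Step 4: Gluing.} For every $z\in(0,M]$, define $a(M;z)$ to be $B$ if $M\le m_*(z)$, to be $0$ if $M\ge m^*(z)$, and to be given by the differential equation in \eqref{a} with the initial condition \eqref{a0} otherwise. The proof of \eqref{abound} used only that equation, so \eqref{abound} remains valid.

The function $a(M;\cdot)$ is continuous. Where $m_*(z)<M<m^*(z)$, this follows from Lemma \ref{lem_construct}. Where $M=m_*(z)$ it follows from \eqref{a0}, and where $M=m^*(z)$ from \eqref{abound}. By \eqref{a0}, we also have $a(M;M)=p(M;M)$.

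On the open set $\{z:D(M;z)<A\}=\{z:M<m^*(z)\}$, the continuous function $D(M;\cdot)$ has derivative $a(M;\cdot)\ge0$ at all regular points. Hence this set is an initial interval of $(0,M]$, possibly empty, and $D(M;\cdot)=A$ on the rest. It follows that $D(M;\cdot)$ is of class $C^1$ with derivative $a(M;\cdot)$, and that \eqref{hjb} holds off a finite set.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}\label{subsec_verif}

\underline{The lower bound.} Let $U^\eta(y)$ be the average of $U(y_1e^{s_1},\dots,y_Ne^{s_N})$ against a smooth probability density supported in $(-\eta,\eta)^N$. By Proposition \ref{prop_hjb}, the inequality \eqref{hjb} holds in the sense of distributions. Hence $U^\eta$ is smooth, takes values in $[0,A]$, and satisfies
\[
\tfrac12y_j^2\partial_j^2U^\eta\ge-e^\eta(\lambda_0+\lambda_1|y|),\qquad1\le j\le N.
\]
Under any strategy, It\^o's formula and (i), (ii) show that $U^\eta(Y(t))+e^\eta\int_0^t(\lambda_0+\lambda_1S)\,ds$ is a local $\pr_0$-submartingale. By localization, and bounded and monotone convergence,
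\[
U^\eta(y)\le\ex_0\left[e^\eta\int_0^\tau(\lambda_0+\lambda_1S)\,dt+U^\eta(Y(\tau))\right].
\]
We let $\eta\downarrow0$ and use $U(y)\le\min(A,B|y|)$. By \eqref{risk0}, every procedure has $R\ge U(y)$.

\underline{Attainment.} We may assume $m_*<y_1<m^*$. Follow the leader, and write $Z_t\coloneqq Z(m(t))$ and $u_t\coloneqq u(m(t))$. By Lemma \ref{lem_ftl}, we have $S=x+Z_t$. Since only leaders move, $dS=\sum_iY_i\,dX_i=x\,dW$. Thus, up to time $\tau$,
\begin{equation}\label{dx}
dx=x\,dW-dZ_t,\qquad du_t=-h(m(t),Z_t,u_t)\,dZ_t.
\end{equation}
Let $f(t)\coloneqq A-g(x(t),Z_t,u_t)\in[0,A]$. With $g,p$ evaluated at $(x(t),Z_t,u_t)$, It\^o's formula gives
\[
df=p\,x\,dW-(\lambda_0+\lambda_1S)\,dt-\big(p+g_Z-g_u\,h(m(t),Z_t,u_t)\big)\,dZ_t.
\]
The measure $dZ_t$ is carried by $\{x=m\}$, where the last bracket vanishes by \eqref{partials}. The integrand $px$ is bounded before $\tau$. Therefore
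\[
U(y)=f(0)=\ex_0\left[\int_0^{\tau\wedge t}(\lambda_0+\lambda_1S)\,ds+f(\tau\wedge t)\right].
\]
Since $S\ge m_*$ before $\tau$, this shows that $\ex_0[\tau]$ and all the $\ex_i[\tau]$ are finite. At time $\tau$ we have $f=A$ if $d=1$, and $f=D(m_*)=BS(\tau)$ if $d=0$. Letting $t\to\infty$ yields $R=U(y)$.\qed

\medskip
Boundaries that depend on a running extremum and solve a first-order equation are familiar from the optimal stopping of maximum processes; see Peskir \cite{Peskir}. Here the starting point of the equation is given explicitly by \eqref{lower}.

\subsection{Examples}

For $N=1$ we have $Z\equiv0$, so $u(\cdot)$ is constant and we recover Wald's test.

Now let $y_i=1/N$, and take $\lambda_0=0$ in Corollary \ref{cor_errors}. This is the problem of minimizing the mean duration of the search when a target is present. The observer declares absence when all $N$ likelihood ratios have fallen to $\beta/(1-\alpha)$. The ratio $r=u(m)/m$ solves
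\[
m\,\frac{dr}{dm}=-r-\frac{(N-1)\,r}{N-1+r}\left(N-2+\frac{2r\log r}{r-1}\right),\qquad m_*\le m\le\frac1N,
\]
so the upper boundary is found by one quadrature. The constant of integration is fixed by $\alpha$ through \eqref{alpha} below.

\section{Study of the Problem with a Deadline}\label{sec_deadline}

For general functions $c_i$ there is no explicit solution, already when $N=1$. Nevertheless the design problem can be solved completely. Recall $\Psi$ from Lemma \ref{lem_ftl}, and let
\[
\mathcal W_T\coloneqq\sup_\tau\ex_0\big[G(\tau,\Psi(\tau))\big],
\]
where $\tau\le T$ ranges over the bounded stopping times of $W(\cdot)$.

\begin{Th}\label{thm_deadline}
Assume \ref{A1} and \ref{A2}. For every $N$, every prior and every $T\in(0,\infty]$, we have $\mathcal V_T=\mathcal W_T$. Thus any strategy that follows the leader is optimal, and only an optimal stopping problem for one Brownian motion remains. If $T<\infty$, the supremum is attained.
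\end{Th}

\subsection{A Lattice Version}

Fix $T<\infty$, and extend the $c_i$ as constants beyond $T$. For small $\eta,\delta>0$, put
\[
q\coloneqq e^\delta,\qquad\Delta\coloneqq2\delta\tanh(\delta/2),\qquad\bar n\coloneqq\lceil(T+2\eta)/\Delta\rceil.
\]
In this section $n$ is a time index, and $y$ includes the coordinate $y_0$. For $1\le j\le N$, let $y^{j\pm}$ be $y$ with $y_j$ multiplied by $q^{\pm1}$, and define
\[
\sP_jf(y)\coloneqq\frac{f(y^{j+})+q\,f(y^{j-})}{1+q}.
\]
These operators commute, and they leave linear functions unchanged. Set $C_{\bar n}\coloneqq0$ and, going backwards,
\[
V_n\coloneqq\max\big(C_n,G_0(n\Delta,\cdot),\dots,G_N(n\Delta,\cdot)\big),\qquad C_{n-1}\coloneqq\max_j\sP_jV_n.
\]
By induction, $V_n$ is nonnegative and symmetric in $y_1,\dots,y_N$. Moreover,
\begin{equation}\label{forms}
V_n\text{ is a maximum of finitely many linear forms with coefficients in }[-c_0(n\Delta),\bar c\,].
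\end{equation}
Indeed, $\sP_j$ replaces coefficients by convex combinations of coefficients, and $c_0$ is nonincreasing.

Call $y$ a \emph{lattice point} if $\log y_i\in\delta\mathbb Z$ for $1\le i\le N$. The first case in the next proof is an interchange argument, of the kind used in \cite{Castanon}. The second exploits linearity in the prior and monotone discounting, as in the analysis of the stopping region in \cite{CGGK}.

\begin{Lem}\label{lem_lattice}
If $y$ is a lattice point with $y_1\ge y_2,\dots,y_N$, then $\sP_1V_n(y)\ge\sP_jV_n(y)$ for all $j$ and $n$.
\end{Lem}

\begin{proof}
We use backward induction. If $y_j=y_1$, the two sides agree by symmetry. Otherwise $qy_j\le y_1$, so box $1$ is a leader at both points $y^{j\pm}$. At these points $V_n=\max(C_n,G_0,G_1)$.

\underline{Case 1: $V_n=C_n$ at both points.} If $n=\bar n$, then $\sP_jV_n(y)=0$ and there is nothing to prove. Otherwise $C_n=\sP_1V_{n+1}$ at both points, by the induction hypothesis. Hence
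\[
\sP_jV_n(y)=\sP_j\sP_1V_{n+1}(y)=\sP_1\sP_jV_{n+1}(y)\le\sP_1C_n(y)\le\sP_1V_n(y).
\]

\underline{Case 2: $V_n=G_i$ at one of the points, with $i\in\{0,1\}$.} Let $H\coloneqq V_n-G_i(n\Delta,\cdot)\ge0$. Since $G_i$ is linear, it suffices to prove the inequality for $H$. By \eqref{forms}, $H$ is convex, homogeneous of degree one, and nondecreasing in every coordinate except possibly $y_i$. Since $j\ne i$, we get $H(y^{j-})=0$. It remains to show that
\[
H(y^{j+})\le H(y^{1+})+q\,H(y^{1-}).
\]
If $i=1$, then $H(y^{j+})\le H(qy_0,y_1,qy_2,\dots,qy_N)=q\,H(y^{1-})$.

If $i=0$, then $H$ is symmetric in the boxes. In the coordinates $(1,j)$, the point $(y_1,\,y_j+(q-1)y_1)$ is a convex combination of $(qy_1,y_j)$ and $(y_j,qy_1)$, and it dominates $(y_1,qy_j)$. Hence $H(y^{j+})\le H(y^{1+})$.
\end{proof}

\subsection{Passage to the Limit}

Let $y^\delta$ be a lattice point with $y_0^\delta=y_0$ and $|\log y_i^\delta-\log y_i|\le\delta$ for $i\ge1$. The following proposition is proved in Appendix \ref{app_limit}; its second inequality is where Lemma \ref{lem_lattice} is used.

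\begin{Prop}\label{prop_limit}
For $T<\infty$ there is a function $\eps(\eta)$, tending to zero as $\eta\downarrow0$, such that
\[
\mathcal V_T\le\liminf_{\delta\downarrow0}V_0(y^\delta)+\eps(\eta),\qquad\limsup_{\delta\downarrow0}V_0(y^\delta)\le\mathcal W_T+\eps(\eta).
\]
\end{Prop}

\begin{proof}[Proof of Theorem \ref{thm_deadline}]
Since $G$ is symmetric, Lemma \ref{lem_ftl} gives $\mathcal W_T\le\mathcal V_T$. For $T<\infty$, Proposition \ref{prop_limit} gives the reverse inequality. The process $G(t,\Psi(t))$ is continuous and nonnegative, with an integrable supremum over $[0,T]$. An optimal stopping time therefore exists; see \cite[Appendix D]{KS}.

For $T=\infty$, modify a given procedure so that it abstains at time $T'$ if it has not stopped by then. By bounded convergence under each $\pr_i$, its expected reward converges to the original one as $T'\to\infty$. Hence $\mathcal V_\infty\le\sup_{T'<\infty}\mathcal V_{T'}=\sup_{T'<\infty}\mathcal W_{T'}=\mathcal W_\infty$.
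\end{proof}

\section{Concluding Remarks and Future Research}\label{sec_conclusion}

Following the leader is optimal for every prior, both in testing for the presence of a target at a linear cost and in locating it before a deadline. Several related problems are not covered by our results.
\begin{enumerate}
\item If the box must be named and time has a running cost, then wrong answers become more expensive with time, and \ref{A2} fails. The examples in \cite{ERZ} suggest that the optimal design then depends on the prior.
\item For $N\ge2$, the regularity of the stopping boundary in Theorem \ref{thm_deadline} remains to be studied.
\item If the boxes have different signal strengths, the generators still commute, but the symmetry is lost. We do not know whether some index rule is optimal.
\end{enumerate}

\begin{appendices}

\section{Technical Preliminaries}

\subsection{Proof of Lemma \ref{lem_ftl}}\label{app_ftl}

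\underline{Existence.} Given a Brownian motion, consider the strategy that, throughout each interval $[l\epsilon,(l+1)\epsilon)$, watches a box that leads at time $l\epsilon$. The laws of $(X,K)$ under $\pr_0$ are tight as $\epsilon\downarrow0$. Any weak limit satisfies (i) and (ii), because fourth moments are uniformly bounded on finite intervals. The bounded continuous functional
\[
\sum_i\int_0^t\big(1\wedge\log(x/Y_i)\big)\,dK_i
\]
has expectation $O(\sqrt\epsilon)$, so it vanishes in the limit. On the canonical space, the martingales $\Lambda_i$ define measures $\pr_i$ that satisfy (iii).

\underline{Structure.} Let the strategy follow the leader, and fix $i\ne j$. The occupation times formula for $Y_i-Y_j$ shows that neither $dK_i$ nor $dK_j$ charges $\{Y_i=Y_j\}$. Hence both stochastic integrals vanish in Tanaka's formula
\[
d(Y_i\wedge Y_j)=\one_{\{Y_i\le Y_j\}}\,dY_i+\one_{\{Y_i>Y_j\}}\,dY_j-\tfrac12\,d\mathcal L,
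\]
where $\mathcal L$ is the local time of $Y_i-Y_j$ at zero. The second largest weight, $\max_{i\ne j}Y_i\wedge Y_j$, is therefore nonincreasing. In particular, $x(s)=m(s)$ whenever two boxes share the lead at time $s$.

Each $Y_i$ is constant on every interval where $Y_i<x$. So if box $i$ has never led by time $t$, then $Y_i(t)=y_i\le m(t)$. Otherwise it first led with weight $y_i$, and $y_i\ge m(t)$. Suppose in addition that $Y_i(t)<x(t)$, and let $s$ be the last time before $t$ at which box $i$ led. The lead was shared at time $s$, so $Y_i(t)=x(s)=m(s)$. Since $x\ge Y_i(t)$ on $[s,t]$, we conclude that $Y_i(t)=m(t)$. This proves the description of $Y(t)$.

Summing logarithms now gives
\[
\xi(t)=\log\frac{x(t)}{m(t)}-\sum_i\log^+\frac{y_i}{m(t)}.
\]
The sum is continuous and nondecreasing, starts at zero, and grows only when the first term, which is nonnegative, vanishes. Skorokhod's lemma yields \eqref{skorokhod}.\qed

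\section{Proofs of Technical Results}

\subsection{Proof of Corollary \ref{cor_errors}}\label{app_errors}

Choose $m_*\in(0,y_1)$ with $m_*+Z(m_*)=\beta/(1-\alpha)<1$. For any $u_*>m_*$, put
\[
B\coloneqq p\big(m_*,Z(m_*),u_*\big),\qquad A\coloneqq B\big(m_*+Z(m_*)\big)+g\big(m_*,Z(m_*),u_*\big).
\]
Then \eqref{lower} holds, and $u(m_*)=u_*$. By Lemma \ref{lem_ineq}(c), we have $u(m)\ge u_*(m_*/m)^{N-1}$, and clearly $m^*\le u_*$. Since solutions of \eqref{upper} are ordered, the values $u_*$ for which $m^*>y_1$ form a half-line $(u_c,\infty)$, and $m^*\downarrow y_1$ as $u_*\downarrow u_c$.

For such $u_*$, let $\chi(m)\coloneqq\exp\big(-\int_{m_*}^mn(s)(u(s)-s)^{-1}ds\big)$. Consider the process
\[
\chi(m(t))\left(1-\frac{x(t)-m(t)}{u(m(t))-m(t)}\right),
\]
which is of the type introduced by Az\'ema and Yor \cite{AY}. By \eqref{dx}, we have $d(x-m)=x\,dW-n(m)\,dm$, and $dm$ is carried by $\{x=m\}$. Hence this process is a bounded martingale up to time $\tau$. At $\tau$ it equals $\one_{\{d=0\}}$. Therefore
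\begin{equation}\label{alpha}
\pr_0(d=0)=\exp\left(-\int_{m_*}^{y_1}\frac{n(m)}{u(m)-m}\,dm\right).
\end{equation}
The right-hand side is continuous in $u_*$, and tends to $1$ as $u_*\to\infty$. It tends to $0$ as $u_*\downarrow u_c$, because $u(m)-m\le C(m^*-m)$ with $C$ bounded. We can thus make it equal to $1-\alpha$.

The miss probability is then $\ex_0[S(\tau)\one_{\{d=0\}}]=(m_*+Z(m_*))(1-\alpha)=\beta$. A procedure with no larger error probabilities and a smaller time cost would have a smaller risk \eqref{risk}, contradicting Theorem \ref{thm_main}.\qed

\subsection{Proof of Proposition \ref{prop_limit}}\label{app_limit}

Write $\|y\|\coloneqq y_0+|y|$, and take $\delta$ so small that $\Delta\le\eta$. The function $\eps(\eta)$ may change from line to line, and does not depend on $\delta$. By \eqref{forms}, each $V_n$ is convex and $\bar c$-Lipschitz for the $\ell^1$ norm, and $0\le V_n(y)\le\bar c\,\|y\|$. Jensen's inequality gives $V_n\ge\sP_jV_{n+1}\ge V_{n+1}$.

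\underline{The first inequality.} We mollify the scheme, as in Krylov \cite{Krylov}. For $t\le T+\Delta$, let $v(t,y)$ be the average of
\[
V_{\lfloor(t+s_0)/\Delta\rfloor}\big(y_0,y_1e^{s_1},\dots,y_Ne^{s_N}\big)
\]
against a smooth probability density in $(s_0,\dots,s_N)$, supported in $(0,\eta)\times(-\eta,\eta)^N$. The derivatives of $v$ of order at most three in $(t,\log y_1,\dots,\log y_N)$ are bounded by $C_\eta\|y\|$, uniformly in $\delta$. For $t\le T$ we have
\[
v(t,\cdot)\ge\sP_jv(t+\Delta,\cdot),\qquad v(t,y)\ge G(t,y)-\eps(\eta)\|y\|,
\]
and at the prior, $v(0,y)\le V_0(y^\delta)+\eps(\eta)+O(\delta)$.

The step of $\log y_j$ under $\sP_j$ has mean $-\Delta/2$ and second moment $\delta^2=\Delta+O(\delta^4)$. Taylor's formula therefore gives, with a new constant $C_\eta$,
\[
\partial_tv+\tfrac12y_j^2\partial_j^2v\le C_\eta\,\delta\,\|y\|,\qquad1\le j\le N.
\]
Under any strategy, $\|Y(\cdot)\|$ is a $\pr_0$-martingale that starts at one. Since $v\ge0$, It\^o's formula and Fatou's lemma show that $\ex_0[v(\tau,Y(\tau))]\le v(0,y)+C_\eta\delta T$ for every $\tau\le T$. The first inequality follows.

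\underline{The second inequality.} Let $\sigma_0\coloneqq0$, and let $\sigma_{n+1}$ be the first time after $\sigma_n$ at which $|\xi-\xi(\sigma_n)|=\delta$. Since $e^\xi$ is a martingale, the walk $\xi(\sigma_n)$ steps up with probability $1/(1+q)$. The increments of $\sigma_n$ are independent and identically distributed, with mean $\Delta$ and variance $O(\delta^4)$. By Kolmogorov's inequality, the event $E\coloneqq\{\max_{n\le\bar n}|\sigma_n-n\Delta|\le\eta\}$ has probability tending to one as $\delta\downarrow0$.

Start a chain $\widehat Y_n$ at $y^\delta$. At each step, multiply the weight of a leading box by $e^{\xi(\sigma_{n+1})-\xi(\sigma_n)}$. By Lemma \ref{lem_lattice}, the recursion for $V_n$ on the lattice is that of optimal stopping for this chain. Hence
\[
V_0(y^\delta)=\ex_0\big[G(\nu\Delta,\widehat Y_\nu)\big]
\]
for some stopping time $\nu\le\bar n$ of the walk.

We compare $\widehat Y_n$ with $\Psi(\sigma_n)$. Let $L_n\coloneqq-\min_{l\le n}\xi(\sigma_l)$, so that $0\le L(\sigma_n)-L_n\le\delta$. By induction, up to the order of the boxes, $\widehat Y_n$ arises from $y^\delta$ in two stages. First, a currently largest weight is divided by $q$, and this is done $L_n/\delta$ times. Then a largest weight is multiplied by $e^{\xi(\sigma_n)+L_n}$.

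After the first stage, each weight is within a factor $q$ of $y_i^\delta\wedge\widehat m$, where $\widehat m\le\max_iy_i^\delta$ solves $\sum_i\log^+(y_i^\delta/\widehat m)=L_n$. The number $\log\widehat m$ is $1$-Lipschitz in $L_n$, and also in $(\log y^\delta_i)_i$ for the maximum norm. By Lemma \ref{lem_ftl}, the decreasing rearrangement of $\widehat Y_n$ therefore agrees with $\Psi(\sigma_n)$, coordinate by coordinate, up to a factor $q^4$.

Each step multiplies the second moment of the martingale $\|\widehat Y_n\|$ by at most $q-1+1/q=1+O(\delta^2)$. Thus $\|\widehat Y_\nu\|$ is bounded in $L^2$ as $\delta\downarrow0$, and the contribution of $E^c$ tends to zero. On $E$ we have $\sigma_\nu\le T+4\eta$. So, with $\tau\coloneqq\sigma_\nu\wedge T$, on $E$ we have
\[
G(\nu\Delta,\widehat Y_\nu)\le G(\tau,\Psi(\tau))+\big(\eps(\eta)+O(\delta)\big)\|\widehat Y_\nu\|+\bar c\sup_{T\le t\le T+4\eta}\sum_{i=1}^N|\Psi_i(t)-\Psi_i(T)|.
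\]
The expectation of the last term tends to zero with $\eta$, by dominated convergence. Since $G\ge0$ and $\tau$ is a stopping time of $W(\cdot)$, taking expectations gives the second inequality.\qed

\end{appendices}

\end{document}
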